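\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\supp}{supp}

\title{Two nested loops and the Kontsevich--Suhov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

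\begin{abstract}
We give a short proof of the theorem of Baverez and Jego that, for each central charge $c\le1$, the SLE loop measure is the only restriction measure on Jordan curves, up to a constant. The restriction property evaluates an integral over two nested loops in two ways. The resulting identity is a triangular system for the moments of the Taylor coefficients of the Riemann map. This carries out for loops a scheme that Xie introduced for chordal and radial hulls. The uniqueness proof uses no representation theory, no loop soup and no property of SLE. It covers weak restriction measures, and its only finiteness assumption is local finiteness.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Background and overview}

Lawler, Schramm and Werner \cite{LSW03} described how the law of a simple SLE curve changes when its domain is made smaller. The change is governed by the Brownian loop measure \cite{LW04} and by one real parameter, the central charge $c\le1$. Kontsevich and Suhov \cite[Conjecture~1]{KS07} conjectured that for each such $c$ exactly one measure on Jordan curves, up to a constant, transforms by this rule. Such measures were constructed for $c=0$ in \cite{Wer08}, for $c=-2$ in \cite{BD16}, for $c\in(0,1]$ in \cite{KW16}, and for all $c\le1$ by Zhan \cite{Zha21}.

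Uniqueness is due to Werner \cite{Wer08} for $c=0$ and to Baverez and Jego \cite{BJ24} in general. The proof in \cite{BJ24} builds two Virasoro representations from quasiconformal variations, derives an integration by parts formula from the Brownian bubble measure, and uses the irreducibility of Verma modules off the Kac table. Here we obtain the same theorem from Tonelli's theorem and classical analysis.

\subsection{Uniqueness of restriction measures}

\textbf{Jordan curves.}
Let $\cJ$ be the set of Jordan curves in the Riemann sphere $\Chat$, with the Hausdorff topology, and let $\cJ_{0,\infty}$ consist of those which separate $0$ from $\infty$. By a \emph{loop} we mean an element of $\cJ_{0,\infty}$. The complement of a loop $\eta$ has two components, $\inte(\eta)\ni0$ and $\ext(\eta)\ni\infty$. A measure is \emph{locally finite} if every curve has a neighbourhood of finite mass.

\textbf{Brownian loop measure.}
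For disjoint non-polar closed sets $A,B\subset\Chat$, let $\Lambda_\delta(A,B)$ be the mass that the Brownian loop measure gives to the paths in $\{|z|>\delta\}$ which meet both $A$ and $B$. By \cite[Theorem~1.1]{FL13}, the limit
\begin{equation}\label{E:Lambda}
\Lambda^*(A,B)=\lim_{\delta\to0}\big(\Lambda_\delta(A,B)-\log\log(1/\delta)\big)
\end{equation}
exists, is finite and is M\"obius invariant. Two further properties are immediate from \eqref{E:Lambda}. It is symmetric in $A$ and $B$. It is also monotone: $\Lambda^*(A,B)\le\Lambda^*(A',B)$ if every path which meets $A$ and $B$ meets $A'$. We need nothing else about $\Lambda^*$.

Given $c\in\R$, a measure $\nu$ on Jordan curves and a domain $D\subset\Chat$ conformally equivalent to the unit disc $\D$, put
\begin{equation}\label{E:nuD}
\dd\nu_D(\eta)=\ind_{\eta\subset D}\,e^{\frac c2\Lambda^*(\eta,\partial D)}\,\dd\nu(\eta).
\end{equation}

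\begin{definition}[\cite{KS07,BJ24}]\label{D:restriction}
A \emph{restriction measure} with central charge $c$ is a non-zero, locally finite Borel measure $\nu$ on $\cJ$ such that $\Phi_*\nu_{D}=\nu_{D'}$ for every conformal map $\Phi:D\to D'$ between two such domains. A \emph{weak restriction measure} is a non-zero, locally finite Borel measure on $\cJ_{0,\infty}$ for which this identity holds whenever $D,D'\subset\C$ contain $0$ and $\Phi(0)=0$.
\end{definition}

\begin{theorem}[Baverez--Jego]\label{T:main}
Let $c\le1$, and let $\kappa\in(0,4]$ solve $c=1-6\big(\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2\big)^2$. The restriction measures with central charge $c$ are exactly the positive multiples of the $\mathrm{SLE}_\kappa$ loop measure. The weak restriction measures with central charge $c$ are exactly the positive multiples of its restriction to $\cJ_{0,\infty}$.
\end{theorem}

As in \cite{BJ24}, existence is quoted from \cite[Section~5]{Zha21}: \emph{for $\kappa\in(0,4]$, the $\mathrm{SLE}_\kappa$ loop measure, viewed as a measure on traces, is a restriction measure with central charge $c$.}\footnote{We normalise the exponent in \eqref{E:nuD} as in \cite{BJ24,CG25}.} What we prove is uniqueness, and the argument works for every real $c$.

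Cai and Gao \cite{CG25,CG26} gave two further proofs of uniqueness for $c\in(0,1]$, based on loop soups. To our knowledge, \cite{BJ24} has remained the only proof for $c<0$.

The closest work to ours is that of Xie \cite{Xie26} on chordal and radial restriction measures, which builds on \cite{LW00,Cai26}. Xie integrates the restriction property against a random SLE arc and exchanges the integrals. The resulting composition of independent conformal maps is then undone by a triangular induction on moments \cite[Section~2]{Xie26}. We follow this scheme. A loop version, with the SLE loop as test curve, is proposed in \cite[Section~1.3]{Xie26} and left open there. The use of moments of Taylor coefficients in this problem goes back to \cite{CP14,BJ24}. The weight that we put on pairs of loops is that of the two-loop SLE measure of Luo and Maibach \cite{LM24}, and nested loops were explored both inwards and outwards in \cite{KW16}.

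What we add is a way to deal with the infinite mass and the unknown normalisation of a loop measure. We test one unknown measure against the inversion of another, cut off by the modulus of the annulus between the two loops, and localise near circles.

\textbf{Proof strategy.}
Our model is the classical Fubini proof of the uniqueness of Haar measure. Let $m,m'$ be non-zero translation invariant Radon measures on $\R$, and let $F,h\ge0$ with $h$ even. The integral $\iint F(x)h(y-x)\,\dd m(x)\,\dd m'(y)$ equals $m(F)m'(h)$. After the substitution $x=y+\xi$, it also equals $m'(F)m(h)$. Hence $m$ and $m'$ are proportional.

Now let $\nu_0,\nu_1$ be weak restriction measures, and let $\mu_1$ be the image of $\nu_1$ under $z\mapsto1/z$. Draw an inner loop $\gamma$ from $\nu_0$ and an outer loop $\eta$ from $\mu_1$, with weight $e^{\frac c2\Lambda^*(\gamma,\eta)}$. Given either loop, the restriction property describes the other. The role of $y-x$ is played by the modulus of the annulus between them, which both descriptions preserve.

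Suppose for this outline that all masses are finite modulo dilations. Let $f_\eta$ be the Riemann map of $\inte(\eta)$. Comparing the two descriptions shows that $f_\eta(\xi)$ is distributed as $\nu_0$ modulo dilations, where $\xi\subset\D$ is an independent loop whose law depends on $\nu_0$ only. The coefficients of $f_\eta\circ f_\xi$ are triangular in those of $f_\eta$. So $\nu_0$ determines all their moments, and hence determines $\nu_1$ up to a constant.

Finiteness modulo dilations is used in \cite{BJ24}, and similar conditions are assumed in \cite[Section~2.5.1]{KS07} and \cite{CG25}. It is not an evident consequence of local finiteness, and we do not assume it. We run the argument on nearly circular loops, whose mass is finite. A division by a positive number in the induction then becomes the cancellation of a convolution factor, which Titchmarsh's theorem permits.

\subsection{Setup}

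Write $\Sone=\partial\D$, $\D^*=\Chat\setminus\overline\D$ and $j(z)=1/z$. For a loop $\eta$, let $f_\eta:\D\to\inte(\eta)$ and $g_\eta:\D^*\to\ext(\eta)$ be the conformal maps of the form
\[
f_\eta(z)=e^{r(\eta)}\sum_{n\ge1}a_n(\eta)z^n,\qquad g_\eta(z)=e^{R(\eta)}z+O(1)\quad(z\to\infty),
\]
with $r(\eta),R(\eta)\in\R$ and $a_1=1$. The difference $\theta=R-r$ is known as the \emph{electrical thickness}. The functions $\theta$ and $a_n$ are dilation invariant, and each $a_n$ is bounded, by the growth theorem and Cauchy's estimate. We have $g_\eta\circ j=j\circ f_{j(\eta)}$, so $r\circ j=-R$ and $\theta\circ j=\theta$. For a loop $\xi\subset\D$,
\begin{equation}\label{E:compose}
f_{f_\eta(\xi)}=f_\eta\circ f_\xi,\qquad r(f_\eta(\xi))=r(\eta)+r(\xi),\qquad R(g_\eta\circ j(\xi))=R(\eta)-r(\xi).
\end{equation}

If $\gamma,\eta$ are loops with $\gamma\subset\inte(\eta)$, or equivalently $\eta\subset\ext(\gamma)$, the annulus between them is conformally equivalent to $\{1<|z|<e^m\}$ for a unique $m=\Mod(\gamma,\eta)>0$. We write
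\[
\gamma\prec\eta\quad\text{if}\quad\gamma\subset\inte(\eta)\ \text{ and }\ \Mod(\gamma,\eta)>1.
\]

If the map $\Phi:D\to D'$ in Definition~\ref{D:restriction} is M\"obius, the invariance of $\Lambda^*$ gives $\Phi_*\nu=\nu$ on the curves contained in $D'$. Letting $D$ run through countably many round discs of $\Chat$, we see that restriction measures are M\"obius invariant and that weak restriction measures are dilation invariant.

To a weak restriction measure $\nu$ we associate its inversion $\mu=j_*\nu$, which is also dilation invariant. For every loop $\eta$,
\begin{equation}\label{E:restriction}
\nu_{\inte(\eta)}=(f_\eta)_*\nu_\D,\qquad\mu_{\ext(\eta)}=(g_\eta\circ j)_*\nu_\D.
\end{equation}
The first identity is a case of the definition. The second follows from it, because $\mu_{\ext(\eta)}=j_*\nu_{\inte(j(\eta))}$ by the invariance of $\Lambda^*$.

\subsection{Organisation}

Section~\ref{S:circles} localises the problem near circles. Section~\ref{S:two} proves the two-loop identity, and Section~\ref{S:unique} deduces Theorem~\ref{T:main}. Routine continuity and measurability facts are checked in Appendix~\ref{A:meas}. The classical results on conformal maps and moduli that we use can be found in \cite[Chapters~1 and~9]{Pom75} and \cite[Chapter~4]{Ahl73}.

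\section{Nearly circular loops}\label{S:circles}

We first record two standard geometric facts.

\begin{lemma}\label{L:geometry}
\textup{(a)} We have $\theta\ge0$. For each $\delta>0$ there is $\eps>0$ such that every loop $\eta$ with $\theta(\eta)<\eps$ lies in $\{e^{r(\eta)-\delta}<|z|<e^{r(\eta)+\delta}\}$.

\textup{(b)} Every loop $\xi\subset\D$ satisfies $R(\xi)\le-\Mod(\xi,\Sone)$.
\end{lemma}

\begin{proof}
(a) We may assume $r(\eta)=0$. The area of $\inte(\eta)$ is $\pi\sum_n n|a_n|^2$, and it is at most $\pi e^{2\theta}$ by the area theorem for $g_\eta$. Hence $\theta\ge0$, and $|f_\eta(z)-z|^2\le(e^{2\theta}-1)/(1-|z|^2)$ by Cauchy--Schwarz. For small $\theta$, Rouch\'e's theorem gives $\inte(\eta)\supset\{|z|\le e^{-\delta/2}\}$. The same statement for the loop $e^\theta j(\eta)$ gives $\ext(\eta)\supset\{|z|\ge e^{\theta+\delta/2}\}$.

(b) Let $L$ be large and $L'=\min_{|z|=L}|g_\xi(z)|$. The annulus between $\xi$ and $g_\xi(L\Sone)$ has modulus $\log L$. It contains both the annulus between $\xi$ and $\Sone$ and the annulus $\{1<|z|<L'\}$. By superadditivity of the modulus, $\Mod(\xi,\Sone)+\log L'\le\log L$. Finally, $L'/L\to e^{R(\xi)}$ as $L\to\infty$.
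\end{proof}

The next lemma says that loops of small thickness determine the whole measure.

\begin{lemma}\label{L:spread}
Let $\nu,\nu'$ be Borel measures on $\cJ_{0,\infty}$ which satisfy the first identity in \eqref{E:restriction} for all $\eta$. If they agree on $\{\theta<\eps\}$ for some $\eps>0$, then $\nu=\nu'$. In particular, taking $\nu'=0$, a weak restriction measure gives positive mass to $\{\theta<\eps\}$ for every $\eps>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:geometry}(b), the set $U=\{\xi\subset\D:r(\xi)>-\eps\}$ is contained in $\{\theta<\eps\}$. So $\nu_\D=\nu'_\D$ on $U$. Push this forward by $f_\eta$ and divide by the density in \eqref{E:nuD}. We get $\nu=\nu'$ on the open set
\[
f_\eta(U)=\{\gamma\subset\inte(\eta):r(\gamma)>r(\eta)-\eps\}.
\]
Every loop $\gamma$ belongs to one of these sets. Indeed, $\eta=g_\gamma(L\Sone)$ surrounds $\gamma$ and tends to $\gamma$ as $L\downarrow1$, so that $r(\eta)\to r(\gamma)$. As $\cJ_{0,\infty}$ is a separable metric space, countably many of these sets cover it.
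\end{proof}

We can now introduce the finite measures which enter the proof. Identify a loop $\eta$ with the pair $(r(\eta),e^{-r(\eta)}\eta)$, and put
\[
\cS_\eps=\{\eta:r(\eta)=0,\ \theta(\eta)<\eps\},\qquad t(\xi)=-1-r(\xi).
\]
By Lemma~\ref{L:geometry},
\begin{equation}\label{E:t}
0\le\theta(\xi)\le t(\xi)\qquad\text{whenever }\xi\prec\Sone.
\end{equation}

\begin{lemma}\label{L:finite}
Let $\nu$ be a weak restriction measure and $\mu=j_*\nu$. The following hold for all small enough $\eps>0$.

\textup{(a)} On $\{\theta<\eps\}$ we have $\nu=\dd r\otimes\nu^\#$ and $\mu=\dd r\otimes\mu^\#$, where $\nu^\#$ and $\mu^\#$ are finite measures on $\cS_\eps$.

\textup{(b)} The restriction $\rho$ of $\nu_\D$ to $\{\xi\prec\Sone:t(\xi)<\eps\}$ is finite.

\textup{(c)} The measure $\tau=t_*\rho$ on $[0,\eps)$ has $0$ in its support.
\end{lemma}

\begin{proof}
(a) A loop in a thin annulus around $\Sone$ meets every ray from $0$, so it is close to $\Sone$ in the Hausdorff metric. By local finiteness at $\Sone$ and Lemma~\ref{L:geometry}(a), the set $\{\theta<\eps,\ |r|<\eps\}$ has finite mass under $\nu$ and $\mu$ for small $\eps$. The claim follows from dilation invariance and the uniqueness of Lebesgue measure.

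(b) By \eqref{E:t}, the loops in question have $\theta<\eps$ and $-1-\eps<r\le-1$. Their $\nu$-mass is therefore finite by (a). For small $\eps$ they lie in $\{e^{-2}<|z|<e^{-1/2}\}$ by Lemma~\ref{L:geometry}(a). Monotonicity gives
\[
\Lambda^*(e^{-2}\Sone,\Sone)\le\Lambda^*(\xi,\Sone)\le\Lambda^*(e^{-1/2}\Sone,\Sone),
\]
so the density $\dd\nu_\D/\dd\nu$ is bounded on them.

(c) Let $0<\delta\le\eps$. By Lemma~\ref{L:geometry}(a) there is $\delta'\in(0,\eps)$ such that every loop $\xi$ with $\theta(\xi)<\delta'$ and $\delta/2<t(\xi)<\delta$ lies in $\{|z|<e^{-1}\}$, and so satisfies $\xi\prec\Sone$. These loops have $\nu$-mass $\frac\delta2\,\nu^\#(\theta<\delta')$, which is positive by Lemma~\ref{L:spread}. Hence $\tau([0,\delta))>0$.
\end{proof}

When $\nu$ carries a subscript, the associated objects $\mu,\nu^\#,\mu^\#,\rho,\tau$ carry the same one.

\section{The two-loop identity}\label{S:two}

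\begin{proposition}\label{P:two}
Let $\nu_0,\nu_1$ be weak restriction measures with the same central charge, and let $\eps$ be such that Lemma~\ref{L:finite} holds for both. Let $F$ be a bounded, dilation invariant Borel function on $\cJ_{0,\infty}$. Let $\phi$ be a bounded Borel function on $\R$ which vanishes on $[\eps,\infty)$. Then
\begin{equation}\label{E:two}
\iint F(f_\eta(\xi))\,\phi\big(\theta(\eta)+t(\xi)\big)\,\dd\mu_1^\#(\eta)\,\dd\rho_0(\xi)
=\iint F(\gamma)\,\phi\big(\theta(\gamma)+s\big)\,\dd\nu_0^\#(\gamma)\,\dd\tau_1(s).
\end{equation}
\end{proposition}

\begin{proof}
By linearity we may assume $F,\phi\ge0$. We use Tonelli's theorem to evaluate
\[
I=\iint_{\gamma\prec\eta}\ind_{[0,1]}(r(\gamma))\,F(\gamma)\,\phi\big(R(\eta)-r(\gamma)-1\big)\,e^{\frac c2\Lambda^*(\gamma,\eta)}\,\dd\nu_0(\gamma)\,\dd\mu_1(\eta)
\]
in two ways.

First fix $\eta$. The integral in $\gamma$ is against $(\nu_0)_{\inte(\eta)}$. By \eqref{E:restriction}, we may substitute $\gamma=f_\eta(\xi)$ and integrate $\xi$ against $(\nu_0)_\D$. The modulus is conformally invariant, so $\gamma\prec\eta$ becomes $\xi\prec\Sone$. By \eqref{E:compose}, the argument of $\phi$ becomes $\theta(\eta)+t(\xi)$. Both summands are non-negative, so the integrand vanishes unless both are less than $\eps$. Thus
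\[
I=\iint_{\theta(\eta)<\eps}\ind_{[0,1]}\big(r(\eta)+r(\xi)\big)\,F(f_\eta(\xi))\,\phi\big(\theta(\eta)+t(\xi)\big)\,\dd\mu_1(\eta)\,\dd\rho_0(\xi).
\]
Write $\mu_1=\dd r\otimes\mu_1^\#$. Only the indicator changes when $\eta$ is dilated, and its integral in $r(\eta)$ is $1$. This gives the left side of \eqref{E:two}.

Now fix $\gamma$ instead. As $\Lambda^*$ is symmetric, the integral in $\eta$ is against $(\mu_1)_{\ext(\gamma)}$. By \eqref{E:restriction}, we may substitute $\eta=g_\gamma\circ j(\xi)$ and integrate $\xi$ against $(\nu_1)_\D$. Again $\gamma\prec\eta$ becomes $\xi\prec\Sone$. By \eqref{E:compose}, the argument of $\phi$ becomes $\theta(\gamma)+t(\xi)$. Hence
\[
I=\iint_{\theta(\gamma)<\eps}\ind_{[0,1]}(r(\gamma))\,F(\gamma)\,\phi\big(\theta(\gamma)+t(\xi)\big)\,\dd\nu_0(\gamma)\,\dd\rho_1(\xi).
\]
Integrating out $r(\gamma)$ gives the right side of \eqref{E:two}.
\end{proof}

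\section{Uniqueness of restriction measures}\label{S:unique}

We use Titchmarsh's convolution theorem (\cite{Tit26}; see \cite[Theorem~4.3.3]{Hor90}): \emph{if $\alpha,\beta$ are non-zero, compactly supported complex measures on $\R$, then $\alpha*\beta\ne0$ and}
\begin{equation}\label{E:Titchmarsh}
\min\supp(\alpha*\beta)=\min\supp\alpha+\min\supp\beta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\nu_1,\nu_2$ be weak restriction measures with central charge $c$. Let $\nu_0$ be any such measure, for instance $\nu_1$, and fix $\eps$ so that Lemma~\ref{L:finite} holds for all three. On $\cS_\eps\times[0,\eps)$, define a function $u$ and a finite signed measure $\alpha$ by
\[
u(\eta,s)=\theta(\eta)+s,\qquad\alpha=\ind_{u<\eps}\,\big(\mu_1^\#\otimes\tau_2-\mu_2^\#\otimes\tau_1\big).
\]
The main point is to show that $\alpha=0$.

\textbf{Step 1: an equation for $\alpha$.}
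Apply \eqref{E:two} with $\phi(\cdot+s')$ in place of $\phi$, where $s'\ge0$, and integrate against $\dd\tau_2(s')$. The right side becomes
\[
\iiint F(\gamma)\,\phi\big(\theta(\gamma)+s+s'\big)\,\dd\nu_0^\#(\gamma)\,\dd\tau_1(s)\,\dd\tau_2(s'),
\]
which is symmetric in the indices $1$ and $2$. Exchanging them and subtracting, we get
\begin{equation}\label{E:zero}
\iint F(f_\eta(\xi))\,\phi\big(u(\eta,s)+t(\xi)\big)\,\dd\alpha(\eta,s)\,\dd\rho_0(\xi)=0
\end{equation}
for all $F,\phi$ as in Proposition~\ref{P:two}.

\textbf{Step 2: triangular induction.}
For a loop $\xi\subset\D$, put $\lambda=e^{r(\xi)}=e^{-1-t(\xi)}\le1$. Expanding $f_\eta\circ f_\xi$ gives
\[
a_n(f_\eta(\xi))=\lambda^{n-1}a_n(\eta)+\sum_{k<n}b_{n,k}(\xi)\,a_k(\eta),
\]
where $b_{n,k}$ is a polynomial in $\lambda$ and the $a_m(\xi)$, and so is bounded. Give $a_n$ and $\overline{a_n}$ the weight $n-1$. If $P$ is a monomial of total weight $N$ in $(a_n,\overline{a_n})_{n\ge2}$, then
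\begin{equation}\label{E:triangular}
P(f_\eta(\xi))=e^{-N(1+t(\xi))}P(\eta)+\sum_Q b_{P,Q}(\xi)\,Q(\eta).
\end{equation}
Here $Q$ runs over the finitely many monomials of weight less than $N$, and each $b_{P,Q}$ is bounded.

Let $\alpha_P=u_*(P\alpha)$, a complex measure on $[0,\eps)$. We show that $\alpha_P=0$ by induction on $N\ge0$. Take $F=P$ in \eqref{E:zero} and insert \eqref{E:triangular}. The term indexed by $Q$ is
\[
\int b_{P,Q}(\xi)\int\phi\big(v+t(\xi)\big)\,\dd\alpha_Q(v)\,\dd\rho_0(\xi),
\]
which vanishes by the induction hypothesis. For $N=0$ there is no such term. What remains is
\[
\int\phi\,\dd(\alpha_P*\beta)=0,\qquad\text{where}\quad\dd\beta(t)=e^{-N(1+t)}\,\dd\tau_0(t).
\]
As $\phi$ is arbitrary, $\alpha_P*\beta$ vanishes on $(-\infty,\eps)$. By Lemma~\ref{L:finite}(c), $\min\supp\beta=0$. If $\alpha_P$ were non-zero, we would have $\min\supp\alpha_P<\eps$, contradicting \eqref{E:Titchmarsh}. So $\alpha_P=0$.

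\textbf{Step 3: weak restriction measures.}
By Step 2, $\int Pu^k\,\dd\alpha=0$ for every monomial $P$ and every $k\ge0$. The image of $\alpha$ under $(u,a_2,a_3,\dots)$ is carried by a compact product space, so it vanishes by the Stone--Weierstrass theorem. The $a_n$ generate the Borel $\sigma$-algebra of $\cS_\eps$, and $s=u-\theta(\eta)$. Hence $\alpha=0$.

The rectangle $\cS_{\eps/2}\times[0,\eps/2)$ lies in $\{u<\eps\}$, so
\[
\tau_2([0,\eps/2))\,\mu_1^\#=\tau_1([0,\eps/2))\,\mu_2^\#\qquad\text{on }\cS_{\eps/2}.
\]
Both constants are positive and finite by Lemma~\ref{L:finite}. Thus $\mu_1=C\mu_2$ on $\{\theta<\eps/2\}$ for some $C\in(0,\infty)$. This set is invariant under $j$, so $\nu_1=C\nu_2$ on it. Lemma~\ref{L:spread} gives $\nu_1=C\nu_2$ everywhere.

\textbf{Step 4: restriction measures on $\cJ$.}
Every Jordan curve separates two points with rational coordinates, so $\cJ$ is a countable union of M\"obius images of $\cJ_{0,\infty}$. A restriction measure is M\"obius invariant. Its restriction to $\cJ_{0,\infty}$ therefore determines it and is non-zero. That restriction is then a weak restriction measure, and Step 3 shows that any two restriction measures with central charge $c$ are proportional. For $c\le1$ the $\mathrm{SLE}_\kappa$ loop measure is one of them \cite{Zha21}, and both assertions follow.
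\end{proof}

\appendix

\section{Continuity and measurability}\label{A:meas}

\textbf{The spaces.}
The curves avoiding $0$ and $\infty$ form an open subset of $\cJ$, and so do the curves avoiding some path from $0$ to $\infty$. The difference of these sets is $\cJ_{0,\infty}$, which is therefore Borel. Both spaces are separable metric spaces, so locally finite measures on them are $\sigma$-finite, as Tonelli's theorem requires.

\textbf{The coordinates.}
Let $\eta_k\to\eta$ in $\cJ_{0,\infty}$. A connected compact subset of $\inte(\eta)$ containing $0$ is disjoint from $\eta_k$ for large $k$, and so lies in $\inte(\eta_k)$. Also, each point of $\eta$ is a limit of points of $\eta_k$. By Carath\'eodory's kernel theorem, $f_{\eta_k}\to f_\eta$ locally uniformly. Applying this also to $j(\eta_k)$, we see that $r,R,\theta,a_n$ are continuous, and that $f_\eta(\xi)$ and $g_\eta\circ j(\xi)$ are continuous in $(\eta,\xi)$.

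Conversely, if $d$ is the spherical distance, then $d(z,\eta)=\liminf_{|w|\to1}d(z,f_\eta(w))$ is a measurable function of $(r,a_2,a_3,\dots)$. The Hausdorff distance from $\eta$ to a fixed loop $\eta'$ is the supremum of $|d(z,\eta)-d(z,\eta')|$ over a countable dense set of $z$. So $r$ and the $a_n$ generate the Borel $\sigma$-algebra of $\cJ_{0,\infty}$.

\textbf{The two-loop weight.}
If $\gamma\prec\eta$, some closed annulus of modulus greater than $1$ lies strictly between the two loops and separates them. It also separates all nearby pairs of loops, so $\{\gamma\prec\eta\}$ is open. The condition that a path meets a compact set is closed in the pair, so $\Lambda_\delta(\gamma,\eta)$ is Borel by Tonelli's theorem. By \eqref{E:Lambda}, $\Lambda^*$ is Borel on pairs of disjoint curves.

\end{document}
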